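# Exponential growth of stationary Gromov–Witten invariants of the Riemann sphere in all genera and degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a subexponential factor, the connected stationary Gromov–Witten invariants of $\mathbb P^1$ of large degree. The result is uniform in the genus $g\ge1$, in the number of marked points and in the descendant indices. The answer is an explicit min–max in two real variables. The proof expands the Toda equation into a positive sum over trees and compares this sum with a solution of a Hamilton–Jacobi equation.

## 1. Introduction and results

The Witten–Kontsevich theorem [Wi, Ko] computes all intersection numbers of psi-classes on $\overline{\mathcal M}_{g,n}$. How large these numbers are is a separate question, answered by Aggarwal [Ag] for $g\to\infty$ and $n=o(\sqrt g)$. This paper addresses the same question for the connected stationary invariants of $\mathbb P^1$,

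$$\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d:=\int_{[\overline{\mathcal M}_{g,n}(\mathbb P^1,d)]^{\rm vir}}\prod_{i=1}^n\psi_i^{k_i}\,\mathrm{ev}_i^*\omega,\qquad N:=\sum_{i=1}^n k_i=2g-2+2d.\tag{1.1}$$

Here $\omega$ is the class of a point and $d\ge1$. An insertion $\tau_0$ multiplies (1.1) by $d$, so we assume $k_i\ge1$. We write $n_r$ for the number of indices $k_i$ equal to $r$.

The numbers (1.1) have been expressed through characters of the symmetric group [OP], through Bessel functions [DYZ2], and through matrix models of Kontsevich type [BR, Al]. These expressions involve large cancellations, and they do not show the size of (1.1) when $g$, $d$ and $n$ grow together.

For $y>0$ and $v\ge0$ set

$$\Lambda:=\frac1{2\sinh y},\qquad X:=v+\coth y,\qquad \gamma_r(v,y):=\frac1{r+1}\sum_{j=0}^r[\zeta^0]\left(\frac{v+\Lambda\zeta+\Lambda\zeta^{-1}}{X}\right)^j.\tag{1.2}$$

The $j$th summand is the return probability at time $j$ of the random walk with steps $0,\pm1$ of probabilities $v/X$, $\Lambda e^{\pm y}/X$. In particular $\frac1{r+1}\le\gamma_r\le1$.

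For $\nu\ge2$ and a nonnegative sequence $\alpha=(\alpha_r)_{r\ge1}$ with $\sum r\alpha_r\le\nu$, define

$$\varphi(v,y):=\nu\log X-2yX+2\log(2e\sinh y)+\sum_{r\ge1}\alpha_r\log\gamma_r(v,y),\qquad \lambda(\nu,\alpha):=\inf_{y>0}\ \max_{v\ge0}\ \varphi(v,y).\tag{1.3}$$

> **Theorem 1.1.** As $d\to\infty$, uniformly in $g\ge1$, in $n$ and in $k_1,\dots,k_n\ge1$,
> $$\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d=\frac{d^{\,2g-2+n}}{k_1!\cdots k_n!}\exp\left(d\,\lambda\Big(\frac Nd,\Big(\frac{n_r}d\Big)_{r\ge1}\Big)+o(N)\right).\tag{1.4}$$

The theorem gives the exponential order. We do not determine the subexponential factor.

For example, if $n=o(d)$ and $N/d\to\nu\in(2,\infty)$, the relevant value is

$$\lambda(\nu,0)=\nu\log\frac{\nu}{2ey}+2\log(2e\sinh y),\qquad y\coth y=\frac\nu2 .$$

This agrees with the one-point formula $\langle\tau_N\rangle_d=d!^{-2}[z^{2g}]\big(\frac{\sinh(z/2)}{z/2}\big)^{2d-1}$ of [Pa, OP].

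At the other extreme, let all $k_i$ equal a fixed $r$. Then $r!^n\langle\tau_r^n\rangle_d$ is the connected Hurwitz number with $n$ completed $(r+1)$-cycles [OP]. Its growth is obtained by keeping a single term of the sum in (1.3), for instance

$$\gamma_1=\frac{X+v}{2X},\qquad\gamma_2=\frac{X^2+Xv+v^2+2\Lambda^2}{3X^2}.$$

For $r=1$ and $\nu>2$ this gives $\lambda=\nu\log\frac\nu{2ey}-y\coth y+2\log(2e\sinh y)$, where $y\coth y+y^2/\sinh^2y=\nu$.

### 1.1 Connections with earlier work

**One parameter fixed.** For fixed $d$ and $g\to\infty$ the asymptotics of (1.1) are known: see [DYZ2] for fixed $n$, and [ALR] for a growing number of completed cycles. For fixed $g$ and $d\to\infty$, see [DYZ1] for $k_i\equiv1$ and [NS] for fixed $n$.

**Genus and degree both large.** Budzinski and Louf [BL] found the exponential order of the number of triangulations whose genus is proportional to their size. Chapuy, Louf and Walsh [CLW] estimated disconnected simple Hurwitz numbers in this regime, and asked for the connected analogue of [BL]. This is the case $k_i\equiv1$ of (1.4). Louf and Teyssier [LT] obtained asymptotic equivalents for double Hurwitz numbers when $2g/d-\log d\to\infty$.

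The idea of comparing a positive recurrence with an approximate solution appears in [EFLW, BaL], for linear recurrences in two indices. Here the recurrence is nonlinear and the number of indices is unbounded.

**Matrix models and instantons.** The action used in Sec. 3 is a modification of the quasiclassical generating function of Marshakov and Nekrasov [MN, Ma]. At zero couplings it reduces to the Debye exponent of the Bessel functions in [DYZ2, BR]. Mariño, Schiappa and Weiss [MSW] predicted that an action of this kind governs the large genus behaviour of Hurwitz theory. These works motivate (1.3), but the proof does not depend on them.

### 1.2 Outline of the proof of Thm. 1.1

Put

$$\mathcal N(k,d):=d^{-(2g-2+n)}\,k_1!\cdots k_n!\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d .$$

A sequence of pairs $(k,d)$ with $g\ge1$ and $d\to\infty$ is said to *converge to* $(\nu,\alpha)$ if $N/d\to\nu<\infty$ and $n_r/d\to\alpha_r$ for every $r$. The difference $\nu-\sum r\alpha_r\ge0$ measures the contribution of the indices that tend to infinity.

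> **Proposition 1.2.** Along a sequence converging to $(\nu,\alpha)$, we have $\limsup d^{-1}\log\mathcal N\le\lambda(\nu,\alpha)$.
>
> **Proposition 1.3.** Along a sequence converging to $(\nu,\alpha)$, we have $\liminf d^{-1}\log\mathcal N\ge\lambda(\nu,\alpha)$.
>
> **Proposition 1.4.** If $d\to\infty$ and $N/d\to\infty$, then $\log\mathcal N=-\sum_i\log(k_i+1)+o(N)$.

Lemma 3.3 shows that $\lambda$ is continuous and that $0\le\lambda+\sum\alpha_r\log(r+1)\le3$. Every sequence with $d\to\infty$ has a subsequence which either converges or satisfies $N/d\to\infty$. Hence the three propositions imply Thm. 1.1.

The only input from Gromov–Witten theory is the Toda equation, which we expand over rooted trees in Sec. 2. In Sec. 3 we solve the associated Hamilton–Jacobi equation. In Sec. 4 we use the solution as a supersolution for bounded indices, and remove the bound on the indices by a surgery on trees. In Sec. 5 we build trees with one long spine that follows a characteristic. Sec. 6 treats $N/d\to\infty$.

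## 2. Positivity of the Toda equation

We write $F\preceq G$ if $G-F$ has nonnegative coefficients. Set

$$\Delta:=e^{\partial_x}+e^{-\partial_x}-2,\qquad\varsigma(z):=2\sinh\frac z2,\qquad w_r(x):=\int_{-1/2}^{1/2}\frac{(x+s)^r}{r!}\,ds,\qquad W(x):=\sum_{r\ge1}t_r\frac{x^r}{r!}.$$

Let $f_d(x):=\langle\exp(x\tau_0(1)+\sum_{r\ge1}t_r\tau_r)\rangle_d$, summed over all genera, where $\tau_0(1)$ is the insertion of the unit class. Let $u_d:=d^2f_d$.

We use the Toda equation, proven in [OP, Sec. 4]; see [Pa] for its use as a recursion. Once the degree zero invariants are evaluated, it reads

$$\sum_{d\ge1}u_dq^d=q\exp\Big(\sum_{r\ge1}t_rw_r(x)+\sum_{d\ge1}q^d\Delta f_d\Big).\tag{2.1}$$

Taking the logarithmic derivative in $q$, as in [DYZ1], gives

$$(d-1)u_d=\sum_{j=1}^{d-1}\frac1j\,u_{d-j}\,\Delta u_j.\tag{2.2}$$

For a set $I$ of insertions let $|k_I|:=\sum_{i\in I}k_i$ and

$$f_d^I(x):=\Big\langle e^{x\tau_0(1)}\prod_{i\in I}\tau_{k_i}\Big\rangle_d .$$

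This is a polynomial in $x$, whose genus $g$ term has degree $|k_I|-2d+2-2g$. Iterating (2.1) gives

$$f^I_d=\frac1{d^2\,d!}\sum_{T,\sigma}u_{T,\sigma}.\tag{2.3}$$

The sum runs over rooted trees $T$ on $d$ labelled vertices and over maps $\sigma$ from $I$ to the vertices. The weight $u_{T,\sigma}$ is defined recursively. It is the product of the $w_{k_i}$ over the insertions at the root, and of $|T'|^{-2}\Delta u_{T',\sigma}$ over the subtrees $T'$ attached to the root.

Since $\Delta e^{xz}=\varsigma(z)^2e^{xz}$, we also have

$$u_{T,\sigma}(x)=\Big[\prod_{i\in I}z_i^{k_i}\Big]\ \prod_{i\in I}e^{xz_i}\frac{\varsigma(z_i)}{z_i}\prod_{e}\frac{\varsigma(z_e)^2}{h_e^2}.\tag{2.4}$$

Here $e$ runs over the edges, $h_e$ is the number of vertices in the subtree cut off by $e$, and $z_e$ is the sum of the $z_i$ placed in that subtree. All these polynomials have nonnegative coefficients.

A superscript $(0)$ denotes the genus zero part. It is obtained by replacing $\varsigma(z)$ with $z$, that is, $\Delta$ with $\partial_x^2$ and $w_r$ with $x^r/r!$. We put $U(q,x):=\sum_d u_d^{(0)}(x)q^d$.

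**Lemma 2.1.** *The following statements hold.*

1. *$f_d^{I,(0)}(x)\preceq f_d^I(x)\preceq f_d^{I,(0)}(x+d)$.*
2. *$f_d^{I\cup\{i\}}\succeq d\,\frac{x^{k_i}}{k_i!}\,f_d^I$ for $i\notin I$.*
3. *If $|k_I|\ge3d$, then $f_d^I\succeq d^{|I|-3}\,x^{|k_I|-2d+2}\big/\prod_{i\in I}k_i!$.*
4. *Let $|k_I|$ be even and $\ell\ge1$. If $0\preceq P\preceq f_d^I$ and $x^{2\ell}$ divides $P$, then $f^I_{d+\ell}(0)\ge(d+\ell)^{-2\ell}\,P\big(\frac{\ell}{2e}\big)$.*

**Proof.** (1) Use $1\preceq\varsigma(z)/z\preceq e^{z/2}$ in (2.4). Each $z_i$ enters at most $d-1$ of the $z_e$.

(2) Place $i$ at any of the $d$ vertices, and keep the terms of (2.4) in which $z_i$ comes only from $e^{xz_i}$.

(3) Keep only the $d!$ paths rooted at an end. Let $a_h$ be the sum of the indices placed at the $h$th vertex, counted from the leaf. The genus zero term of $u_{T,\sigma}$ has coefficient

$$\prod_{i\in I}\frac1{k_i!}\prod_{h<d}\frac{m_h(m_h-1)}{h^2},\qquad m_h:=a_1+\dots+a_h-2h+2,\tag{2.5}$$

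provided all $m_h\ge2$. If $a_1+\dots+a_h\ge3h$ for all $h$, every factor in the second product is at least $1$. By the cycle lemma, some cyclic rotation of any $\sigma$ has this property. Hence at least $d^{|I|-1}$ maps $\sigma$ have it.

(4) By (2.1), $f^I_{h+1}\succeq(h+1)^{-2}\Delta f^I_h$. The polynomial $P$ is even. Write an even $m\ge2\ell$ as a sum of $\ell$ positive even parts, each at most $2m/\ell$. Then

$$\Delta^\ell x^m\big|_{x=0}=m!\,[z^m]\varsigma(z)^{2\ell}\ge m!\,(2m/\ell)^{-m}\ge(\ell/2e)^m.\qquad\blacksquare$$

The next lemma is a maximal inequality of Hardy–Littlewood type.

**Lemma 2.2.** *Place nonnegative masses of total $L>0$ on the vertices of a rooted tree with $d$ vertices. Let $L_e$ be the mass cut off by $e$. Then*

$$\sum_e\log\Big(1+\frac{L_e}{h_e}\Big)\le L+L\log\Big(1+\frac dL\Big),\qquad\prod_e\frac{L_e}{h_e}\le(2e)^d\Big(\frac Ld\Big)^{d-1}.$$

**Proof.** The maximal subtrees with $L_e>sh_e$ are disjoint, so they contain at most $L/s$ vertices in all. Hence at most $\min(d,L/s)$ edges satisfy $L_e>sh_e$. Integration against $ds/(1+s)$ gives the first bound. The second follows from the first after rescaling the total mass to $d$. ∎

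## 3. Analysis of the action

### 3.1 The polynomials $\Omega_r$

For $\delta,y>0$ and $v\ge0$ set

$$\Lambda:=\frac\delta{2\sinh y},\qquad A:=\Lambda e^y,\qquad B:=\Lambda e^{-y},\qquad X:=v+A+B .$$

Thus $A-B=\delta$ and $2y=\log(A/B)$. For $\delta=1$ this is the notation of (1.2), and we define $\gamma_r$ by the same formula for all $\delta$.

For a polynomial $P$ write $P(v+\Lambda\zeta+\Lambda\zeta^{-1})=\sum_jP_j\zeta^j$. Define

$$\Omega_r(v,A,B):=\sum_{a+b+c=r+1}\operatorname{sgn}(b-c)\,\frac{v^aA^bB^c}{a!\,b!\,c!}.$$

Then $\Omega_{-1}=0$, $\Omega_0=\delta$, and $\sum_rt_r\Omega_{r-1}=\sum_{j\ge1}2W_j\sinh(jy)$.

**Lemma 3.1.** *Let $P(x)=x^r/r!$. Then:*

1. *$\partial_v\Omega_r=\Omega_{r-1}$, $\ \partial_A\Omega_r=\Omega_{r-1}+P_0+\Lambda P_1/A$, and $\ \partial_B\Omega_r=\Omega_{r-1}-P_0-\Lambda P_1/B$.*
2. *$\Omega_r=\delta X^r\gamma_r/r!$. Moreover $X\Omega_{r-1}\le(r+1)\Omega_r$ and $(r+1)\gamma_r\le X/\delta$.*
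3. *$\log\Omega_r$ is a concave function of $v\ge0$.*

**Proof.** Part (1) follows by termwise differentiation. Indeed, $\operatorname{sgn}(b+1-c)-\operatorname{sgn}(b-c)$ equals $1$ for $c\in\{b,b+1\}$ and vanishes otherwise, and similarly for $\partial_B$.

Euler's identity then gives $(r+1)\Omega_r=X\Omega_{r-1}+\delta P_0$. This proves the first two claims of (2), and the third follows from $\Omega_r\le X^{r+1}/(r+1)!$. Part (3) is proven in App. A. ∎

### 3.2 The Hamilton–Jacobi equation

Let $W$ be a polynomial with all $t_r\ge0$. Let $x\ge0$ and $Z\ge0$, and assume $t_1+Z>0$. Define the action

$$\mathcal S:=\sum_rt_r\Omega_r+ZX-2y(X-x)+2\delta\log\frac{2e\sinh y}\delta .\tag{3.1}$$

The last two terms add up to $-(v-x)\log(A/B)-2(A\log A-A)+2(B\log B-B)$. Put

$$E_1:=Z+\sum_{j\ge1}2W_j\sinh(jy)-2y,\qquad E_2:=x+\Lambda W_1-v,\qquad q:=\Lambda^2e^{-W_0}.$$

In the variables $(v,A,B)$, Lemma 3.1 gives

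$$\partial_v\mathcal S=E_1,\qquad\partial_A\mathcal S=E_1-\log q+\frac{E_2}A,\qquad\partial_B\mathcal S=E_1+\log q-\frac{E_2}B.\tag{3.2}$$

Hence the critical points of $\mathcal S$ at fixed $\delta$ are the solutions of $E_1=E_2=0$.

**Proposition 3.2.** *For every $\delta>0$ there is a unique critical point with $v\ge0$, and it depends smoothly on $\delta,x,t,Z$. Let $S(\delta,x)$ be the critical value, and let $p:=2y$. Then:*

1. *$\partial_\delta S=-\log q$, $\ \partial_xS=p$, $\ \partial_{t_r}S=\Omega_r$, and $\ \partial_ZS=X$.*
2. *The series $U$ converges in a neighbourhood of $(q,x,t)$, and $U(q,x)=\Lambda^2$. That is,*
$$4\,U(e^{-\partial_\delta S},x)\,\sinh^2\big(\tfrac12\partial_xS\big)=\delta^2.\tag{3.3}$$
3. *If $Z=0$, then $q$ is strictly decreasing and $p$ is increasing in $\delta$. Moreover*
$$t_1\delta\le p\le\delta\,W'(x+\delta+4/t_1),\qquad S=-\int_0^\delta\log q,\qquad u_h^{(0)}(x)\le t_1^{-2}e^{hS(\delta,x)/\delta}\quad(h\ge1).\tag{3.4}$$
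4. *If $Z>0$, then $p\ge Z$. As $\delta\to0$, uniformly for bounded $x$, we have $p\to Z$, $X\to x$, $\Omega_r\to0$, $S\to Zx$ and $\delta^2/q\to4\sinh^2(Z/2)\,e^{W(x)}$.*

**Proof.** Let $W'_j$ denote the coefficients associated with the derivative $W'$. From $jW_j=\Lambda(W'_{j-1}-W'_{j+1})$ we get

$$\sum_{j\ge1}jW_j=\Lambda(W_0'+W_1'),\qquad \mathsf J:=\frac{\partial(\Lambda W_1,W_0)}{\partial(v,\log\Lambda^2)}=\begin{pmatrix}\Lambda W_1'&\Lambda^2W_0'\\ W_0'&\Lambda W_1'\end{pmatrix}.$$

So the spectral radius of $\mathsf J$ is $\sum jW_j$.

*Existence and uniqueness.* The equation $E_1=0$ says that $\kappa=1$, where

$$\kappa:=\frac Z{2y}+\sum_{j\ge1}W_j\frac{\sinh(jy)}y>\sum_{j\ge1}jW_j .$$

Wherever $\kappa\le1$ we therefore have $1-\Lambda W_1'>\Lambda W_0'$, and in particular $\partial_vE_2<0$. Since $E_2$ is convex in $v$, a root of $E_2$ with $\kappa\le1$ is its smallest nonnegative root. This root is nondecreasing in $\Lambda$, with $dv/d\Lambda=2\Lambda W_0'/(1-\Lambda W_1')\le2$.

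Fix $\delta$. As $\Lambda$ increases, $A$ and $B$ increase and $y$ decreases. The ratio $W_j/\Lambda^j$ is nondecreasing in $v$ and in $\Lambda$, and

$$\Lambda^j\,\frac{\sinh(jy)}y=j\int_0^1A^{j\theta}B^{j(1-\theta)}d\theta .$$

Hence $\kappa$ has positive derivative in $\Lambda$ along the smallest root. Also $\kappa\to0$ as $\Lambda\to0$, while $\kappa\ge Z/2y+t_1\Lambda$ tends to infinity with $\Lambda$.

Following the root from $\Lambda=0$, $v=x$, we thus reach $\kappa=1$ exactly once. The solution is smooth by the implicit function theorem, and it satisfies $v\le x+2\Lambda$.

(1) This follows from (3.2) and stationarity.

(2) Consider the system $v=x+\Lambda W_1$, $u=qe^{W_0}$, where $u=\Lambda^2$. It has a unique solution in power series in $q$, with nonnegative coefficients. Inverting $\mathbf 1-\mathsf J$ shows that

$$q\partial_qv=\partial_xu,\qquad q\partial_q\log u=\partial_xv .$$

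Also $v=x$ and $u/q=e^{W(x)}$ at $q=0$. Therefore $\log u=\log q+W+\partial_x^2(q\partial_q)^{-2}u$. This is the genus zero part of (2.1), so $u=U$.

By monotone iteration, any nonnegative numerical solution of the system bounds these series, and their sum is again a solution. Let $\xi\ge0$ be the difference between our solution and that sum, in the coordinates $(v,\log u)$. The entries of $\mathsf J$ are nondecreasing in $v$ and $u$, so $\xi\le\mathsf J\xi$. The spectral radius is less than $1$, hence $\xi=0$. By the implicit function theorem, the same holds for slightly larger $q,x,t$.

(3) Let $Z=0$. At fixed $\Lambda$, the quantity $\kappa$ increases strictly with $\delta$. So $\Lambda$ is strictly decreasing in $\delta$, and $y$ is increasing. By (2), $q$ is strictly decreasing.

From $\kappa=1$ we get $\Lambda\le1/t_1$, hence $X\le x+\delta+4/t_1$. Together with $p=\sum t_r\Omega_{r-1}$ and Lemma 3.1(2), this gives the bounds on $p$. By (3.1) they imply $S\to0$ as $\delta\to0$.

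Finally, $u_h^{(0)}(x)\,q(\delta',x)^h\le t_1^{-2}$ for every $\delta'>0$. Averaging the logarithm of this inequality over $0<\delta'<\delta$ gives the last bound.

(4) Here $p=Z+\sum t_r\Omega_{r-1}\ge Z$. Hence $\Lambda$, $X-x$ and $\Omega_r$ are $O(\delta)$, and the limits follow. ∎

### 3.3 The function $\lambda$

**Lemma 3.3.** *The following statements hold.*

1. *Let $\nu>2$, let $\alpha$ have finite support, and put $\beta:=\nu-\sum r\alpha_r$. Assume $\alpha_1+\beta>0$. Then $\lambda$ is attained at a point $(v,y)$. This point is the critical point of Prop. 3.2 for $\delta=1$, $x=0$, $t_r=\alpha_r/\Omega_r$ and $Z=\beta/X$. For these parameters,*
$$\lambda(\nu,\alpha)=S(1,0)+\sum_r\alpha_r\big(\log(r!\,\Omega_r)-1\big)+\beta(\log X-1).\tag{3.5}$$
2. *$\lambda$ is continuous under coordinatewise convergence of $(\nu,\alpha)$.*
3. *$0\le\lambda(\nu,\alpha)+\sum_r\alpha_r\log(r+1)\le3$.*

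**Proof.** By Lemma 3.1(2), with $\delta=1$,

$$\varphi=\sum_r\alpha_r\log(r!\,\Omega_r)+\beta\log X-2yX+2\log(2e\sinh y).$$

Let $\alpha$ have finite support. At any point, $\varphi$ has the same gradient as $\mathcal S$ with $x=0$ and with $t_r=\alpha_r/\Omega_r$, $Z=\beta/X$ frozen at that point. Using $B$ in place of $y$, of which it is a decreasing function, (3.2) gives

$$\partial_v\varphi=E_1,\qquad\partial_B\varphi=2E_1-(B^{-1}-A^{-1})E_2.\tag{3.6}$$

Let $\psi(y):=\max_v\varphi$. Lemma 3.1(2) gives $E_1\le2\nu/X-2y$, which is negative for $y\ge\nu$. At $v=0$ we have $E_2\ge0$. So for $y\ge\nu$, the function $\psi(y)=\varphi(0,y)$ is nondecreasing. By truncation of $\alpha$, this last statement holds for all $\alpha$. Thus the infimum in (1.3) may be restricted to $y\le\nu$.

Next put $\rho:=X^{-1}\coth y\in(0,1]$. Then $\varphi=(2-\nu)\log y+\chi$, where

$$\chi=\nu\log\frac{y\coth y}\rho-\frac{2y\coth y}\rho+2\log\frac{2e\sinh y}y+\sum_r\alpha_r\log\gamma_r .$$

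The step probabilities that define $\gamma_r$ are $1-\rho$ and $\frac\rho2(1\pm\tanh y)$, so $\chi$ extends continuously to $y=0$. For bounded $\nu$ the series converges uniformly, because $|\log\gamma_r|\le\log(r+1)$. For bounded $\nu$ and $y$, the maximum over $\rho$ is attained in a fixed compact subset of $(0,1]$. Hence $\max_\rho\chi$ is jointly continuous in $y\ge0$ and $(\nu,\alpha)$.

(1) By Lemma 3.1(3) and $\alpha_1+\beta>0$, the function $\varphi$ is strictly concave in $v$. So the maximizer is unique and $\psi$ is differentiable. Since $\psi\to+\infty$ as $y\to0$, it attains its minimum, and there $\partial_B\varphi=0$.

If $v>0$ at this point, then $E_1=0$, and (3.6) gives $E_2=0$. If $v=0$, then $E_1\le0\le E_2$, and (3.6) forces both to vanish. Formula (3.5) now follows from (3.1).

(2) As an infimum of continuous functions, $\lambda$ is upper semicontinuous. For lower semicontinuity, take near-minimizers $y$ along a convergent sequence of data. The only case to check is $y\to0$.

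In that case the term $(2-\nu)\log y$ tends to $+\infty$ if the limiting $\nu$ exceeds $2$. If the limiting $\nu$ equals $2$, this term is nonnegative, and the limiting value of $\max_\rho\chi$ at $y=0$ is at least the limiting $\lambda$.

(3) At $v=0$ we have $X=\coth y$ and $1\le(r+1)\gamma_r\le\coth y$. Hence, for all $y$,

$$\varphi(0,y)+\sum_r\alpha_r\log(r+1)\ge2\log(2e\cosh y)-2y\coth y\ge0 .$$

At $y=\nu$ the left side equals $\psi(\nu)+\sum\alpha_r\log(r+1)$, and it is at most $2+2\nu\log\coth\nu\le3$. ∎

## 4. The upper bound: proof of Prop. 1.2

### 4.1 A supersolution

Let $u_h(x;\epsilon)$ be $u_h(x)$ with its genus $g$ part multiplied by $\epsilon^{2g}$. By homogeneity, it satisfies (2.2) with $\Delta$ replaced by

$$\Delta_\epsilon:=\epsilon^{-2}(e^{\epsilon\partial_x}+e^{-\epsilon\partial_x}-2).$$

Lemma 2.1(1) becomes $u_h^{(0)}(x)\preceq u_h(x;\epsilon)\preceq u_h^{(0)}(x+\epsilon h)$. For polynomial $W$ these are entire functions of $x$.

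**Lemma 4.1.** *Let $W$ be a polynomial with $t_r\ge0$ and $t_1>0$, and let $Z=0$. Then*

$$\limsup_{d\to\infty}d^{-1}\log u_d(0;1/d)\le S(1,0).$$

**Proof.** We first bound $\Delta_\epsilon$ by a single shift. Let $f\succeq0$ be entire, let $x,p>0$, and put $a:=\coth(p/2)$. The binomial theorem gives

$$\Delta_\epsilon x^m\le4\epsilon^{-2}x^m\sinh^2\frac{\epsilon m}{2x}.$$

Since $\log\sinh$ is concave, $\sinh^2(w/2)\le\sinh^2(p/2)\,e^{a(w-p)}$ for all $w\ge0$. Therefore

$$\Delta_\epsilon f(x)\le4\epsilon^{-2}\sinh^2(p/2)\,e^{-ap}\,f\big(xe^{\epsilon a/x}\big).\tag{4.1}$$

Fix $\eta,x_0>0$, and put $b(\delta):=x_0+\int_\delta^1\big(2+\frac2{t_1s}\big)ds$. Since $b$ grows logarithmically as $\delta\to0$, we can choose $\delta_0\in(0,1)$ with

$$\delta_0\,W'\big(b(\delta_0/2)+2\delta_0+4/t_1\big)\le\eta .$$

Let $\mathcal D$ be the set of $(\delta,x)$ with $0<\delta\le1$ and $x_0\le x\le b(\max(\delta,\delta_0/2))$. We show by induction on $h$ that, for small $\epsilon$,

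$$u_h(x;\epsilon)\le\mathcal E_h(x):=t_1^{-2}\exp\big(\epsilon^{-1}S(\epsilon h,x)+\eta h\big)\qquad\text{whenever }(\epsilon h,x)\in\mathcal D.\tag{4.2}$$

Taking $\epsilon=1/d$ and $h=d$, and then letting $\eta,x_0\to0$, proves the lemma. All constants below are uniform on $\mathcal D$.

Write $\delta=\epsilon h$. If $\delta\le\delta_0$, then (3.4) gives

$$u_h(x;\epsilon)\le t_1^{-2}e^{S(\delta,x+\delta)/\epsilon},\qquad S(\delta,x+\delta)\le S(\delta,x)+\eta\delta ,$$

and (4.2) follows.

Now let $\delta>\delta_0$, and evaluate $p,q,\Lambda$ at $(\delta,x)$. By (2.2),

$$u_h\le\sum_{j\le h/2}(T_j+T_j'),\qquad T_j:=\frac{u_j\,\Delta_\epsilon u_{h-j}}{(h-1)(h-j)},\qquad T_j':=\frac{u_{h-j}\,\Delta_\epsilon u_j}{(h-1)j}.$$

For $j\le h/2$, the strict monotonicity of $q$ gives

$$S(\delta,x)-S(\delta-\epsilon j,x)-S(\epsilon j,x)=\int_0^{\epsilon j}\log\frac{q(s,x)}{q(s+\delta-\epsilon j,x)}\,ds\ge c\,\epsilon j$$

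for some constant $c>0$. Thus

$$\mathcal E_j\,\mathcal E_{h-j}\le t_1^{-2}e^{-cj}\,\mathcal E_h.\tag{4.3}$$

*The terms $T_j$.* Apply (4.1) with $p=p(\delta,x)$. The shifted point is $x'=x+\epsilon a+O(\epsilon^2)$, and $a\le1+2/(t_1\delta)$ by (3.4). By the choice of $b$, the point $(\delta-\epsilon j,x')$ lies in $\mathcal D$.

Since $p$ increases with $\delta$, we have $\mathcal E_{h-j}(x')\le e^{ap+O(\epsilon)}\mathcal E_{h-j}(x)$. Using the induction hypothesis and $4\sinh^2(p/2)=\delta^2/\Lambda^2$, we obtain

$$\Delta_\epsilon u_{h-j}(x)\le(1+O(\epsilon))\,h^2\Lambda^{-2}\,\mathcal E_{h-j}(x).$$

By (4.3), $T_j\le Ce^{-cj}\mathcal E_h$ for all $j\le h/2$. For fixed $j$ we have $u_j\to u_j^{(0)}$ and $\mathcal E_{h-j}/\mathcal E_h\to q^je^{-\eta j}$, uniformly as $\epsilon\to0$. Since $\sum_j u_j^{(0)}q^j=\Lambda^2$, it follows that

$$\sum_jT_j\le(e^{-\eta}+o(1))\,\mathcal E_h .$$

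*The terms $T'_j$.* Put $\theta:=\epsilon^{1/3}$. Positivity of the coefficients gives

$$\Delta_\epsilon u_j(x)\le u_j''(x+\epsilon)\le2\theta^{-2}u_j(x+2\theta).$$

The point $(\epsilon j,x+2\theta)$ lies in $\mathcal D$, and $\mathcal E_j(x+2\theta)\le e^{C\theta j}\mathcal E_j(x)$ by (3.4). Since $h^{-1}=O(\epsilon)$, (4.3) gives $T_j'\le C\epsilon^{1/3}e^{-cj/2}\mathcal E_h$.

Summing over $j$, we get $u_h\le\mathcal E_h$ for small $\epsilon$. ∎

### 4.2 Bounded indices

Suppose that $k_i\le K$ throughout the sequence. For $\theta>0$ let $\alpha^\theta_r:=\alpha_r+\theta$ for $1\le r\le K$, and let $\nu^\theta:=\sum_{r\le K} r\alpha_r^\theta>2$. Choose $t_r=\alpha_r^\theta/\Omega_r>0$ by Lemma 3.3(1), with $\beta=0$.

All coefficients are nonnegative, so

$$d^{2-2g}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d\prod_r\frac{t_r^{n_r}}{n_r!}\le u_d(0;1/d).$$

By Lemma 4.1, Stirling's formula and $\alpha_r/t_r\le\Omega_r$,

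$$\limsup d^{-1}\log\mathcal N\le S(1,0)+\sum_r\alpha_r\big(\log(r!\,\Omega_r)-1\big).$$

Now use (3.5) and $r!\,\Omega_r\ge1/(r+1)$. The right side is at most

$$\lambda(\nu^\theta,\alpha^\theta)+\theta\sum_{r\le K}\big(1+\log(r+1)\big).$$

Letting $\theta\to0$ proves Prop. 1.2 for bounded indices.

### 4.3 Unbounded indices

Fix a large $K$, and call an insertion *large* if $k_i\ge K^2$. For each large $i$ write

$$k_i=\sum_{s=1}^{l_i}(\kappa_{i,s}-2),\qquad\kappa_{i,s}\in\{K+2,K+3\}.$$

Let $n_\infty$ be the number of large insertions, and let $L:=\sum l_i\le N/K$. Let $L_1$ and $L_2$ count the $\kappa_{i,s}$ of each of the two values.

Replace each large insertion by the insertions $\tau_{\kappa_{i,s}}$, which we call *pieces*, and replace $d$ by $d':=d+L$. The new pair $(k',d')$ has the same genus and bounded indices.

Given $(T,\sigma)$ in (2.3), remove each large insertion $i$. In its place, attach to the vertex $\sigma(i)$ a path of $l_i$ new vertices carrying one piece each.

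By (2.5), the weight of this path is $\succeq x^{k_i+2}/\prod_s\kappa_{i,s}!$. Moreover

$$\Delta x^{k+2}=(k+2)!\int_{-1/2}^{1/2}w_k(x+s)\,ds\succeq(k+2)!\,w_k(x).$$

Since $l_i\le k_i$, the path contributes at the vertex $\sigma(i)$ a factor $\succeq k_i!\,w_{k_i}/\prod_s\kappa_{i,s}!$.

On each old edge, $h_e$ increases by the number $L_e$ of new vertices that it cuts off. Lemma 2.2 therefore shows that the new configuration $(T',\sigma')$ satisfies

$$u_{T,\sigma}(0)\prod_ik_i!\ \le\ e^{2L+2L\log(1+d/L)}\,u_{T',\sigma'}(0)\prod_ik_i'!\,.$$

There are $d'!/d!$ ways to label the new vertices, with the old ones keeping their order. There are $L_1!L_2!$ ways to distribute the labels of the pieces.

Conversely, $(T',\sigma')$ determines the attached paths, because the new vertices are exactly those carrying pieces. It thus determines $(T,\sigma)$ and all these choices, once we match the paths with the large insertions. There are at most $n_\infty!$ such matchings. By (2.3),

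$$\mathcal N(k,d)\le\mathcal N(k',d')\,\Big(\frac{d'}d\Big)^{n+L+2g}\,\frac{d^{\,L-n_\infty}\,n_\infty!}{L_1!\,L_2!}\,e^{2L+2L\log(1+d/L)} .$$

We have $N=O(d)$, $L=O(d/K)$, $n_\infty\le d$ and $L_1!L_2!\ge(L/2e)^L$. Hence

$$\log\mathcal N(k,d)\le\log\mathcal N(k',d')+O\Big(\frac{d\log K}K\Big).$$

Pass to a subsequence along which $(k',d')$ converges, and apply Sec. 4.2. As $K\to\infty$, the limits of $(k',d')$ tend coordinatewise to $(\nu,\alpha)$. Lemma 3.3(2) completes the proof of Prop. 1.2. ∎

## 5. The lower bound: proof of Prop. 1.3

Assume first that $\nu>2$. We pass to subsequences freely. The trees that we count have a spine made of three parts:

- a short initial path, which carries the large indices;
- a long middle part, to which genus zero trees are attached;
- a short final path, which ends at the root.

### 5.1 The initial path

Fix a large $K$, and put $d_0:=\lfloor d/K\rfloor$ and $\epsilon:=1/(d-d_0)$. Then $\epsilon d_0\to\delta_0:=1/(K-1)$.

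Let $J$ consist of all insertions with $k_i>K$, together with as few others as are needed to have $|k_J|\ge3d_0$. Then $|J|=O(d/K)$. By Lemma 2.1(3),

$$f^J_{d_0}\succeq c_0\,x^{M_0},\qquad c_0:=\frac{d_0^{|J|-3}}{\prod_{i\in J}k_i!},\qquad M_0:=|k_J|-2d_0+2\ge d_0.\tag{5.1}$$

For $r\le K$, let $\tilde n_r$ be the number of insertions of index $r$ outside $J$. Put

$$\tilde\alpha_r:=\lim\epsilon\tilde n_r,\qquad\beta:=\lim\epsilon M_0>0,\qquad\tilde\nu:=\beta+\sum_r r\tilde\alpha_r=2+\lim2\epsilon g>2 .$$

As $K\to\infty$, the pair $(\tilde\nu,\tilde\alpha)$ tends coordinatewise to $(\nu,\alpha)$.

Apply Lemma 3.3(1) to $(\tilde\nu,\tilde\alpha)$. This gives parameters $t_r\ge0$ and $Z=\beta/X_*>0$, where $X_*$ is the value of $X$ at $(\delta,x)=(1,0)$.

### 5.2 The characteristic

Solve the equations

$$\dot\delta=q\,\partial_q\log U,\qquad\dot x=-\coth(p/2)$$

backwards from $(\delta,x)=(1,0)$. We have $\dot\delta\ge1$, and $\dot x$ is negative and bounded since $p\ge Z$. So the solution reaches $\delta=0$ in finite time.

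Parametrize it by $s\in[0,s_1]$, with $\delta(0)=0$ and $\delta(s_1)=1$. Then $s_1\le1$, $\delta(s)\ge s$, and $x(s)>0$ for $s<s_1$.

Differentiate the logarithm of (3.3) with respect to $\vartheta\in\{x,t_r,Z\}$. The result is

$$\frac d{ds}\,\partial_\vartheta S=\partial_\vartheta\log U,\tag{5.2}$$

where the derivative on the right is taken at fixed $q$. In particular $X=\partial_ZS$ is constant along the characteristic.

Put $\mu(s):=xp$ and $\alpha_r(s):=t_r\Omega_r$. By Prop. 3.2(4),

$$x(0)=X_*,\quad\mu(0)=S(0)=\beta,\quad\alpha_r(0)=0;\qquad\mu(s_1)=0,\quad\alpha_r(s_1)=\tilde\alpha_r .$$

Write $u^{(0)}_j=\sum_{m,\mathbf a}c_{j,m,\mathbf a}\,x^mt^{\mathbf a}$, where $\mathbf a=(a_1,\dots,a_K)$ and $\sum ra_r=m+2j-2$. For each $s$, define independent random variables $(j,m,\mathbf a)$ and $l\ge1$ by

$$\mathbb P(j,m,\mathbf a)=\frac{c_{j,m,\mathbf a}\,q^jx^mt^{\mathbf a}}{U},\qquad\mathbb P(l)=\frac{2p^{2l}}{(2l)!\;4\sinh^2(p/2)} .$$

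By Prop. 3.2(2) and (4), these laws extend continuously to $[0,s_1]$ and have uniformly bounded exponential moments. By (5.2),

$$\mathbb Ej=\dot\delta,\qquad\mathbb E(m-2l)=\dot\mu,\qquad\mathbb Ea_r=\dot\alpha_r .$$

It follows that $\mathbb E(2l-2)=\sum r\dot\alpha_r-\dot\mu-2\dot\delta$. Therefore

$$\int_0^{s_1}\mathbb E(2l-2)\,ds=\tilde\nu-2,\qquad\mathbb E(2l-2)>0.\tag{5.3}$$

### 5.3 The middle of the spine

Let $F_h$ be the generating series, in formal variables $t_1,\dots,t_K$, of the polynomials $f_h$ containing all insertions of $J$ and any number of further ones. In (2.1), keep the terms in which all of $J$ lies in a single factor $\Delta f$. This gives

$$h^2F_h\succeq\sum_{j<h}u_j^{(0)}\,\Delta F_{h-j}.\tag{5.4}$$

Fix $s_*<s_1$ and put $R:=\lfloor s_*/\epsilon\rfloor$. For a sequence $(j_i,m_i,\mathbf a_i,l_i)_{1\le i\le R}$, set

$$h_i:=d_0+\sum_{i'\le i}j_{i'},\qquad M_i:=M_0+\sum_{i'\le i}(m_{i'}-2l_{i'}),\qquad\mathbf n^*:=\sum_i\mathbf a_i,\qquad g_*:=\sum_i(l_i-1).$$

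Iterate (5.4) $R$ times, starting from (5.1). Each sequence contributes $c_0\mathsf w$ to the coefficient of $x^{M_R}t^{\mathbf n^*}$ in $F_{h_R}$, where

$$\mathsf w=\prod_{i=1}^R c_{j_i,m_i,\mathbf a_i}\ \frac2{h_i^2}\binom{M_{i-1}}{2l_i}.$$

The number $g_*$ is determined by $(h_R,M_R,\mathbf n^*)$, because

$$2g_*=M_0+\sum_r rn^*_r-M_R-2(h_R-d_0).\tag{5.5}$$

Now choose the entries of the sequence independently, the $i$th one according to the law at $s=i\epsilon$. Let $\mathsf P$ be the probability of the sequence obtained. By Kolmogorov's inequality, with probability tending to $1$ and uniformly in $i$,

$$\epsilon h_i=\delta_0+\delta(i\epsilon)+o(1),\qquad\epsilon M_i=\mu(i\epsilon)+o(1),\qquad\epsilon l_i=o(1).$$

Likewise $\epsilon n^*_r=\alpha_r(s_*)+o(1)$ and $2\epsilon g_*=\int_0^{s_*}\mathbb E(2l-2)\,ds+o(1)$.

Since $\mu$ is bounded below on $[0,s_*]$, on this event we have

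$$(2l_i)!\binom{M_{i-1}}{2l_i}=\Big(\frac{xp}\epsilon\Big)^{2l_i}e^{o(1)l_i}.$$

Using (3.3), we obtain

$$\frac{\mathsf w}{\mathsf P}=t^{-\mathbf n^*}\epsilon^{-2g_*}\,e^{o(d)}\prod_{i=1}^R\frac{\delta^2\,q^{-j_i}\,x^{2l_i-m_i}}{(\epsilon h_i)^2},$$

where $\delta,q,x$ are evaluated at $s=i\epsilon$.

The logarithms of the numerators are independent. Their means are continuous on $[0,s_*]$ and their variances are bounded. Near $s=0$ this holds because $\delta^2/q$ has a positive limit and $\mathbb E(j-1)^2=O(q)$.

Moreover,

$$\frac d{ds}(S-\mu\log x)=-\dot\delta\log q-\dot\mu\log x .$$

By the weak law of large numbers, $\epsilon$ times the logarithm of the product converges in probability to

$$\Gamma(s_*):=\big[S-\mu\log x\big]_0^{s_*}-2\int_0^{s_*}\log\Big(1+\frac{\delta_0}{\delta(s)}\Big)ds .$$

Since $\delta(s)\ge s$, the last integral is $O(\log K/K)$, with an absolute constant. Hence

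$$\lim_{s_*\to s_1}\Gamma(s_*)\ge S(1,0)+\beta(\log X_*-1)-O\Big(\frac{\log K}K\Big).\tag{5.6}$$

On the event considered, the triple $(h_R,M_R,\mathbf n^*)$ takes polynomially many values in $d$. So one of them, say $(h,M,\mathbf n^*)$, has probability at least $d^{-O(1)}$.

If $\tilde\alpha_r>0$, then $\dot\alpha_r>0$ for $s<s_1$, so $n_r^*\le\tilde n_r$ for large $d$. If $\tilde\alpha_r=0$, then $n_r^*=0$. We can therefore form a set $I$ consisting of $J$ and of $n_r^*$ further insertions of index $r$, for each $r$. Summing $\mathsf w$ over the sequences with the chosen triple gives

$$f^I_h\succeq c_0\,\epsilon^{-2g_*}\prod_r\frac{n_r^*!}{t_r^{n_r^*}}\;e^{(\Gamma(s_*)+o(1))/\epsilon}\,x^M.\tag{5.7}$$

### 5.4 The final path

Add the remaining insertions by Lemma 2.1(2). The exponent of $x$ becomes $M':=M+\sum r(\tilde n_r-n_r^*)$. Put $\ell:=d-h$. By (5.5),

$$M'-2\ell=2(g-g_*),$$

and by (5.3) this is positive for large $d$. Thus Lemma 2.1(4) applies.

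Put $\theta:=s_1-s_*$. The limit of $\epsilon\ell$ lies between $\theta$ and $O(\theta)$, and the limit of $\epsilon M'$ is $O(\theta)$. The factor supplied by Lemma 2.1(4) is therefore

$$d^{-2\ell}\Big(\frac\ell{2e}\Big)^{M'}=\epsilon^{-2(g-g_*)}\exp\big(-O(\theta\log(1/\theta))/\epsilon\big).$$

Combine this with (5.1), (5.6), (5.7) and Stirling's formula. Let $d\to\infty$, and then $\theta\to0$ at fixed $K$. Since $\epsilon|J|\log\delta_0=O(\log K/K)$, we obtain

$$\liminf\epsilon\log\Big(\epsilon^{\,n+2g}\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d\prod_ik_i!\Big)\ge S(1,0)+\sum_r\tilde\alpha_r\big(\log(r!\,\Omega_r)-1\big)+\beta(\log X_*-1)-O\Big(\frac{\log K}K\Big).$$

The implied constant depends only on $\nu$. By (3.5), the right side is $\lambda(\tilde\nu,\tilde\alpha)-O(\log K/K)$.

Since $\epsilon d\to1+\delta_0$, letting $K\to\infty$ and using Lemma 3.3(2) proves Prop. 1.3 for $\nu>2$.

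### 5.5 The case $\nu=2$

Fix a small $\theta>0$, and put $\ell:=\lfloor\theta d\rfloor$ and $d':=d-\ell$. The same insertions in degree $d'$ have genus $g':=g+\ell$. The sequence $(k,d')$ converges to $(\nu,\alpha)/(1-\theta)$, to which the previous case applies.

For the full set $I$ of insertions, $f_{d'}^{I,(0)}$ is a monomial $c\,x^{2g'}$. Parts (1) and (4) of Lemma 2.1 give

$$f^I_{d'}(0)\le c\,d'^{\,2g'},\qquad f^I_d(0)\ge c\,d^{-2\ell}(\ell/2e)^{2g'} .$$

Hence

$$\mathcal N(k,d)\ge\mathcal N(k,d')\Big(\frac{d'}d\Big)^{n}\Big(\frac\ell{2ed}\Big)^{2g'} .$$

Since $g'/d\to\theta$, the last two factors are $\exp(-O(\theta\log(1/\theta))\,d)$. Letting $\theta\to0$ completes the proof of Prop. 1.3. ∎

## 6. Genus much larger than the degree: proof of Prop. 1.4

**Upper bound.** In (2.4), let $b_i$ be one plus the distance from $\sigma(i)$ to the root. Put $P(z):=\prod_e(z_e/h_e)^2$. Then $u_{T,\sigma}(0)$ is at most the coefficient of $\prod z_i^{k_i}$ in $P(z)\,e^{\sum b_iz_i}$.

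For any $\varrho>0$ and $0\le a\le k$, we have

$$\frac{b^{k-a}}{(k-a)!}\le\frac{(b+\varrho)^k}{k!}\Big(\frac k\varrho\Big)^a .$$

Take $\varrho:=d^2/N$. By Lemma 2.2,

$$u_{T,\sigma}(0)\le P\Big(\frac{k_1}\varrho,\dots,\frac{k_n}\varrho\Big)\prod_i\frac{(b_i+\varrho)^{k_i}}{k_i!}\le(2e)^{2d}\Big(\frac{N^2}{d^3}\Big)^{2d-2}\prod_i\frac{(b_i+\varrho)^{k_i}}{k_i!}.$$

The $j$th closest vertex to the root is at distance at most $j-1$. So the sum over $\sigma$ of the last product is at most $\prod_i(d+1+\varrho)^{k_i+1}/(k_i+1)!$.

There are $d^{d-1}\le e^dd!$ trees. Hence

$$\log\mathcal N\le-\sum_i\log(k_i+1)+O\Big(d\log\frac Nd+\frac Nd\Big),$$

and the error term is $o(N)$.

**Lower bound.** Fix $0<\theta<1/4$, and put $\ell:=\lfloor\theta d\rfloor$ and $R:=d-2\ell$. Choose a set $J$ with $|k_J|\ge6d$ and $|J|\le6d$. By Lemma 2.1(3),

$$f_\ell^J\succeq c_0\,x^{5d}\,x^{M_0-5d},\qquad c_0:=\frac{\ell^{|J|-3}}{\prod_{i\in J}k_i!},\qquad M_0:=|k_J|-2\ell+2\ge5d .$$

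Extend the tree at its root by a path of $R$ vertices. Place the remaining insertions on this path in all possible ways.

Let $m\ge2d$, $h\le d$ and $G\succeq0$. For $d\ge3$, the Leibniz rule gives

$$h^{-2}\Delta(x^mG)\succeq h^{-2}\Big((x^m)''\cosh(\partial_x)G+\tfrac13(x^m)'''\sinh(\partial_x)G\Big)\succeq x^{m-2}\cosh(\partial_x)G+d\,x^{m-3}\sinh(\partial_x)G .$$

Apply this at each of the $R$ steps, starting from $m=5d$ and $G=x^{M_0-5d}$. The new insertions are absorbed into $G$, and the exponent $m$ stays at least $2d$.

For the full set $I$ we obtain a polynomial $0\preceq Q\preceq f^I_{d-\ell}$ divisible by $x^{2d}$. Since $\cosh\partial_x+\sinh\partial_x$ is the unit shift, for $0<x\le d$ it satisfies

$$Q(x)\ge c_0\,x^{5d-2R}\,(x+R)^{M_0-5d}\prod_{i\notin J}\sum_{s=0}^{R-1}\frac{(x+s)^{k_i}}{k_i!}\ge c_0\,x^{5d-2R}\,R^{M_0-5d}\prod_{i\notin J}\frac{(R-1)^{k_i+1}}{(k_i+1)!}.$$

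Lemma 2.1(4) gives $f_d^I(0)\ge d^{-2\ell}Q(\ell/2e)$. Collecting the powers of $d$, we find

$$\log\mathcal N\ge-\sum_i\log(k_i+1)-O(\theta N)-O(d\log(1/\theta)).$$

Divide by $N$, let $N/d\to\infty$, and then let $\theta\to0$. This proves Prop. 1.4, and with it Thm. 1.1. ∎

## A. Log-concavity of $\Omega_r$: proof of Lemma 3.1(3)

Fix $A$ and $B$, and put $\omega_r:=\Omega_r|_{v=0}$. By Lemma 3.1(2), at $v=0$,

$$\omega_r=\frac{\delta X^r\,G_r}{(r+1)!},\qquad G_r:=\pi_0+\dots+\pi_r .$$

Here $\pi_{2j+1}=0$ and $\pi_{2j}=\binom{2j}js^j$, with $s=\Lambda^2/X^2\le1/4$.

We claim that $\omega_{r-1}^2\ge\omega_r\omega_{r-2}$ for $r\ge2$. This is equivalent to $(r+1)G_{r-1}^2\ge rG_rG_{r-2}$.

For odd $r$ it holds because $G_r=G_{r-1}\ge G_{r-2}$. For $r=2l$ we have $G_{r-1}=G_{r-2}$, and the claim reduces to $G_{r-1}\ge r\pi_r$. This follows from $s\le1/4$ and the identity

$$\sum_{j<l}\binom{2j}j4^{-j}=2l\binom{2l}l4^{-l}.$$

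For $v>0$ we have $\Omega_r=\sum_{a=0}^r\omega_{r-a}v^a/a!$. A convolution of two positive log-concave sequences is log-concave [Ho]. Hence $\Omega_{r-1}^2\ge\Omega_r\Omega_{r-2}$. Since $\partial_v\Omega_r=\Omega_{r-1}$, this says that $\partial_v^2\log\Omega_r\le0$. ∎
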